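\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}

\title{Uniform mixing on cycles:\\ a proof of the Ahmadi--Belk--Tamon--Wendler conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

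\begin{document}
\maketitle

\begin{abstract}
We prove that the continuous-time quantum walk on the cycle $C_n$ admits uniform mixing only for $n=3$ and $n=4$. This was conjectured by Ahmadi, Belk, Tamon and Wendler in 2003. It was known for even $n$, for prime $n$, and for $n=9,15$. For odd $n\ge5$, the eigenphases at a mixing time lie on an explicit algebraic variety. Using valuations, we show that this variety has dimension less than $\varphi(n)/4$. A theorem of Diaz shows that the eigenphases have transcendence degree at least $\varphi(n)/4$.
\end{abstract}

\section{Introduction}

A graph on $n$ vertices with adjacency matrix $\mathsf A$ admits (instantaneous) \emph{uniform mixing} if, for some real $t$, all entries of $U(t)=\exp(\ii t\mathsf A)$ have modulus $n^{-1/2}$. The cycles $C_3$ and $C_4$ do so, at $t=2\pi/9$ and $t=\pi/4$ respectively. Ahmadi, Belk, Tamon and Wendler \cite{ABTW} conjectured that no other cycle does.

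\paragraph{Previous results.}
Carlson et al.\ \cite{Carlson} excluded $C_5$, and Adamczak et al.\ \cite{Adamczak} excluded some families of even cycles. Godsil, Mullin and Roy \cite{GMR} excluded all even $n\ge6$ and all primes $n\ge5$. The case $n=9$ was listed as an open problem by Coutinho and Guo \cite{CG}. In July 2026, Cao and Zhu \cite{CZ} settled $n=9$ and $n=15$, and Gray, Patel and Young \cite{GPY} independently settled $n=9$. Both papers rely on Gr\"obner bases, and \cite{GPY} names $C_{21}$ as the next open case. To our knowledge, no other odd composite $n$ had been settled.

\paragraph{New results.}
We settle all remaining cases.

\begin{theorem}\label{main}
The cycle $C_n$ admits uniform mixing if and only if $n\in\{3,4\}$.
\end{theorem}

For prime $n$, the proof in \cite{GMR} combines the Gelfond--Schneider theorem with Haagerup's theorem \cite{Haagerup} that there are finitely many cyclic $n$-roots. That finiteness statement is false when $n$ is not squarefree. For general squarefree $n$ it is a conjecture of Bj\"orck and Saffari; see \cite{Zhou}. We keep the strategy of \cite{GMR}, but replace finiteness by a dimension bound.

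Put $\omega=e^{2\pi\ii/n}$, and let $Fx(k)=n^{-1/2}\sum_j x(j)\omega^{jk}$ be the Fourier transform on $\Z_n$. Let $V_n$ be the variety of all $z:\Z_n\to\C^\times$ such that
\begin{equation}\label{V}
z(-j)=z(j),\qquad \prod_{h\in H}z(j+h)=1,\qquad Fz(j)\cdot F(1/z)(j)=1
\end{equation}
for all $j\in\Z_n$ and all subgroups $H\le\Z_n$ of prime order.

\begin{theorem}\label{dim}
For odd $n\ge5$, every irreducible component of $V_n$ has dimension less than $\varphi(n)/4$.
\end{theorem}

\paragraph{Method.}
Our use of valuations resembles an idea used by Bhakta and Bhattacharjya \cite{BB} to classify pretty good state transfer in Grover walks. They apply a valuation to the eigenphases. Integer relations among spectral angles then become linear relations among valuations, while additive identities restrict what those valuations can be. We use valuations on the function field of a component of $V_n$. The second equation in \eqref{V} supplies the linear relations, and the third supplies the additive identities.

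If $n$ has few prime factors, one well-chosen valuation gives a contradiction (Section~\ref{few}). Otherwise we average over all valuations, that is, over the tropical variety (Section~\ref{many}). No computer calculation is needed.

\paragraph{Notation.}
From now on $n\ge5$ is odd, $d=\varphi(n)/2$, $N=(n+1)/2$ and $\Gamma=\Z_n^\times$. A function on $\Z_n$ is \emph{even}, and a subset is \emph{symmetric}, if it is invariant under $j\mapsto-j$. The even functions form a space of dimension $N$. We use the normalized inner product $\ip ab=\frac1n\sum_j a(j)\overline{b(j)}$ and its norm $\|\cdot\|$. The symbol $\avg$ denotes a uniform average.

\section{Theorem \ref{dim} implies Theorem \ref{main}}

A tuple $(\xi_1,\dots,\xi_k)$ of $\Q$-linearly independent complex numbers satisfies the \emph{technical hypothesis} if the following holds for every $\epsilon>0$ and all sufficiently large $B$: for all nonzero $h\in\Z^k$ with $\max|h_i|\le B$, we have $|\sum h_i\xi_i|\ge\exp(-B^\epsilon)$.

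\begin{theorem}[Diaz \cite{Diaz}; see also \cite{Wald}]\label{diaz}
Let $k,\ell\ge2$. Let $(\xi_1,\dots,\xi_k)$ and $(\eta_1,\dots,\eta_\ell)$ each be linearly independent over $\Q$ and satisfy the technical hypothesis. Then the field generated over $\Q$ by all the $\xi_i$ and all the $e^{\xi_i\eta_j}$ has transcendence degree at least $\lfloor(k\ell+k)/(k+\ell)\rfloor$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{dim}]
Even cycles of length at least $6$ are excluded in \cite{GMR}. Suppose that $n\ge5$ is odd and $C_n$ mixes uniformly at time $t$. Clearly $t\ne0$. Put
\[
\lambda_j=\omega^j+\omega^{-j},\qquad z(j)=e^{\ii t\lambda_j}.
\]
The function $j\mapsto\lambda_j$ is even and sums to zero on every coset of a nontrivial subgroup. Also $U(t)_{0,k}=n^{-1/2}Fz(k)$ and $\overline{Fz}=F(1/z)$. Hence $z\in V_n$. Since $V_n$ is defined over $\overline\Q$, Theorem~\ref{dim} shows that the field $\Q(z)$ generated by the $z(j)$ has transcendence degree less than $d/2$.

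The algebraic integer $\lambda_1$ has degree $d\ge2$. Take $\xi_j=\lambda_1^{j-1}$ and $\eta_j=\ii t\lambda_1^{j-1}$ for $1\le j\le d$. Both tuples satisfy the technical hypothesis, by Liouville's inequality $|\sum h_j\lambda_1^{j-1}|\ge c_nB^{1-d}$ with $c_n>0$. Every power of $\lambda_1$ is a rational linear combination of the $\lambda_j$. So all the $\xi_i$ and $e^{\xi_i\eta_j}$ are algebraic over $\Q(z)$. By Theorem~\ref{diaz}, $\Q(z)$ has transcendence degree at least $\lfloor(d+1)/2\rfloor\ge d/2$, a contradiction.
\end{proof}

The rest of the paper proves Theorem~\ref{dim}. We assume, for a contradiction, that $V_n$ has an irreducible component $W$ of dimension
\begin{equation}\label{assume}
D\ge d/2=\varphi(n)/4 .
\end{equation}

\section{Valuations}

Let $\Sigma\subseteq\R^{\Z_n}$ be the tropical variety of $W$. Thus $f\in\Sigma$ if, in every nonzero Laurent polynomial vanishing on $W$, the least $f$-weight of a monomial is attained at least twice. We use the Fundamental Theorem and the Structure Theorem of tropical geometry \cite[Chapter 3]{MS} in the following form.

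\begin{itemize}
\item[(T1)] The rational points of $\Sigma$ are exactly the vectors $(\val z(j))_j$, where $z$ is a point of $W$ over the field of complex Puiseux series.
\item[(T2)] $\Sigma$ is the support of a rational polyhedral fan of pure dimension $D$. Its maximal cones $\sigma$ carry weights $m_\sigma>0$ such that, for each cone $\tau$ of dimension $D-1$,
\[
\sum_{\sigma\supset\tau}m_\sigma v_{\sigma/\tau}\in\operatorname{span}\tau .
\]
Here $\Z_\sigma$ is the lattice of integer points of $\operatorname{span}\sigma$, and $v_{\sigma/\tau}\in\Z_\sigma$ represents the generator of $\Z_\sigma/\Z_\tau$ pointing into $\sigma$. This \emph{balancing condition} is preserved by rational subdivision.
\end{itemize}

The \emph{levels} of a real function $f$ on $\Z_n$ are its nonempty fibres $L_1,\dots,L_r$, listed in increasing order of the value of $f$. We call $L_1$ and $L_r$ the \emph{extreme} levels. We subdivide the fan by all the hyperplanes $f(i)=f(j)$. Then all points in the relative interior of a maximal cone $\sigma$ have the same ordered list of levels. Every function in $\operatorname{span}\sigma$ is constant on each of these levels.

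Let $\cP$ be the $d$-dimensional real space with basis
\[
j\mapsto\cos(2\pi uj/n),\qquad u\in\Gamma/\{\pm1\}.
\]
By Fourier expansion, $\cP$ consists of the even real functions that sum to zero on every coset of every subgroup of prime order. In particular, its members have mean zero. Taking valuations in the first two equations of \eqref{V} gives
\[
\Sigma\subseteq\cP,\qquad\text{and hence}\qquad D\le d.
\]

The third equation gives the next lemma, which extends Haagerup's leading-term argument \cite{Haagerup} to all levels. Write $L_{\le i}=L_1\cup\dots\cup L_i$, and define $L_{\ge i}$ similarly.

\begin{lemma}\label{levels}
Let $f\in\Sigma$ be rational, or lie in the relative interior of a maximal cone, and let $L_1,\dots,L_r$ be its levels. There are a partition of $\Z_n$ into symmetric sets $L'_1,\dots,L'_r$ with $|L'_i|=|L_i|$, and even functions $x_i,y_i:\Z_n\to\C$, such that
\begin{align*}
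L_i&\subseteq\supp x_i\subseteq L_{\le i},& L'_i&\subseteq\supp Fx_i\subseteq L'_{\le i},\\
L_i&\subseteq\supp y_i\subseteq L_{\ge i},& L'_i&\subseteq\supp Fy_i\subseteq L'_{\ge i}.
\end{align*}
In particular, the $x_i$ are linearly independent, and so are the $y_i$. Each extreme level $A$ is the support of a function $x$ with $|\supp Fx|=|A|$.
\end{lemma}

\begin{proof}
Rational points are dense in each cone, so we may assume that $f$ is rational. By (T1), $f=\val z$ for a Puiseux point $z$ of $W$, in a variable $\varpi$. Put $g=\val Fz$. For $c\in\Q$, let $x^c$ be the coefficient of $\varpi^c$ in $z$, and let $y^c$ be the coefficient of $\varpi^{-c}$ in $1/z$. These are even functions, and
\[
\supp x^c\subseteq\{f\le c\},\qquad \supp y^c\subseteq\{f\ge c\},\qquad x^cy^c=1_{\{f=c\}}.
\]
Now $F$ acts coefficientwise, and $F(1/z)=1/Fz$. So the same three statements hold for $Fx^c$, $Fy^c$ and $g$. Parseval's identity for even functions gives
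\[
|\{f=c\}|=\sum_jx^c(j)y^c(j)=\sum_kFx^c(k)Fy^c(k)=|\{g=c\}|.
\]
If $c$ is the value of $f$ on $L_i$, take $L'_i=\{g=c\}$, $x_i=x^c$ and $y_i=y^c$. For the last assertion, use $x_1$ and $y_r$.
\end{proof}

\begin{lemma}\label{slice}
Suppose that the coordinates $z(j)$, $j\in J$, generate a subfield of $\C(W)$ of transcendence degree less than $D$ over $\C$. Then some nonzero rational $f\in\Sigma$ vanishes on $J$.
\end{lemma}

\begin{proof}
Choose a transcendence basis of the subfield among these coordinates. Extend it, by further coordinates, to a transcendence basis of $\C(W)$. Let $z(j_0)$ be one of the added coordinates. The $z(j_0)$-adic valuation of the resulting rational function field extends to a $\Q$-valued valuation $v$ of its finite extension $\C(W)$. This valuation vanishes on nonzero elements algebraic over the field generated by the other basis members. Take $f(j)=v(z(j))$. It lies in $\Sigma$ by the ultrametric inequality.
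\end{proof}

\section{At most six prime factors greater than 3}\label{few}

In this section $n$ has at most six distinct prime factors $p\ge5$. Then
\begin{equation}\label{euler}
\prod_{p\mid n,\ p\ge5}\Bigl(1-\frac1p\Bigr)\ \ge\
\begin{cases}
24/35&\text{if }n<385=5\cdot7\cdot11,\\
829440/1616615>0.513&\text{in all cases.}
\end{cases}
\end{equation}

We use the BCH bound from coding theory. It says that if a nonzero function on $\Z_m$ vanishes on a $k$-term progression whose difference is a unit, then its Fourier transform has at least $k+1$ nonzero entries. Indeed, at most $k$ nonzero Fourier coefficients would satisfy a nonsingular homogeneous Vandermonde system.

\paragraph{Case 1: $n$ is prime.}
This is Haagerup's argument. By Chebotar\"ev's theorem, $|\supp x|+|\supp Fx|\ge n+1$ for all $x\ne0$; see \cite{Tao}. Take a nonzero rational $f\in\Sigma$. It has mean zero, so its two extreme levels are disjoint. By Lemma~\ref{levels}, each has more than $n/2$ elements, which is impossible.

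\paragraph{Case 2: $n=3m$ with $m\ge3$.}
Put $H=\{0,m,2m\}$ and $k=D-1$. Note that $k<d\le m$. Let $J$ be the union of the $k$ cosets
\[
j+H,\qquad j=-(k-1),\,-(k-3),\,\dots,\,k-1.
\]
By \eqref{V}, the coordinates in a pair of cosets $\pm j+H$ have transcendence degree at most $2$. Those in $H$ itself have transcendence degree at most $1$. The total for $J$ is therefore at most $k$, and Lemma~\ref{slice} gives a nonzero rational $f\in\Sigma$ vanishing on $J$.

Let $A$ be an extreme level on which $|f|$ is maximal. Then $A\cap J=\emptyset$. Also $A$ meets each coset of $H$ at most once, since otherwise $|f|$ would be twice its maximum at the third point of that coset. Hence $|A|\le m-k$.

By Lemma~\ref{levels}, choose $x$ with support $A$ and $|\supp Fx|=|A|$. For $c=0,1,2$, define a function on $\Z_n/H=\Z_m$ by
\[
x^{(c)}(j)=\sum_{h\in H}x(j+h)\,\omega^{c(j+h)}.
\]
Each sum has at most one nonzero term, so $x^{(c)}\ne0$. The function $x^{(c)}$ vanishes on a $k$-term progression of difference $2$. Its Fourier transform on $\Z_m$ is a nonzero multiple of $l\mapsto Fx(c+3l)$. Applying the BCH bound for each $c$ gives $|A|\ge3(k+1)$.

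Thus $3(k+1)\le m-k$, and so $\varphi(n)\le4D\le n/3+1$. However, \eqref{euler} gives $\varphi(n)\ge16n/35>n/3+1$ for $9\le n<385$, and $\varphi(n)>0.342\,n>n/3+1$ for $n\ge385$. This is a contradiction.

\paragraph{Case 3: $n$ is composite and $3\nmid n$.}
Here $n\ge25$ and $\varphi(n)\ge20$, so $D\ge5$. Let
\[
J=\{N-D+1,\dots,N+D-2\}.
\]
This interval consists of $D-1$ pairs $\pm j$. By Lemma~\ref{slice}, some nonzero $f_0\in\Sigma$ vanishes on $J$. Since $\min f_0<0<\max f_0$, the extreme levels of every function close to $f_0$ avoid $J$. Choose such a function in the relative interior of a maximal cone $\sigma$, and let $A$ and $B$ be its extreme levels.

By Lemma~\ref{levels} and the BCH bound, $|A|,|B|\ge2D-1$. Both sets are symmetric and avoid $J$. So each has at least $D$ elements in $\{0,\dots,N-D\}$. The number $\ell$ of elements of $A\cup B$ in $\{0,\dots,d-1\}$ therefore satisfies
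\[
\ell\ge2D-\max(0,\,N-D+1-d).
\]

A function in $\cP$ is determined by its values at $0,\dots,d-1$. Indeed, $\cos(2\pi uj/n)$ is the Chebyshev polynomial of degree $j$ evaluated at $\cos(2\pi u/n)$, and these $d$ nodes are distinct. Functions in $\operatorname{span}\sigma$ are constant on $A$ and on $B$, so $D\le d-\ell+2$. It follows that
\[
3D\le d+2\qquad\text{or}\qquad4D\le N+3.
\]
The first is impossible, because $d\le2D$ and $D\ge5$. The second gives $\varphi(n)\le(n+7)/2$. This contradicts \eqref{euler}, both for $25\le n<385$ and for $n\ge385$.

\section{At least seven prime factors greater than 3}\label{many}

It remains to treat $n$ with at least seven distinct prime factors $p\ge5$. Comparison with the primes $5,7,11,13,17,19,23$ gives $n\ge37182145$ and $\varphi(n)\ge18247680$. Hence
\begin{equation}\label{large}
n^{-1/2}<0.000165,\qquad D>4.5\cdot10^6,\qquad
\frac1n\prod_{p\mid n}\bigl(1+\sqrt{p-1}\bigr)<0.0008 .
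\end{equation}
For the last bound, note that $(1+\sqrt{p-1})/p$ is less than $1$ and decreasing for $p\ge3$. Its product over the seven listed primes is $0.00077\ldots$.

For $f\in\cP$, let
\[
\Lambda(f)=\frac1n\sum_j\bigl|f(j)-\operatorname{median}(f)\bigr|.
\]
We shall construct a probability measure on the unit vectors of $\Sigma$, with expectation $\E$. We then prove that $\E\Lambda\ge0.78$ (Proposition~\ref{lower}) and that $\E\Lambda\le0.776$ (Proposition~\ref{upper}).

\subsection{Averaging over the tropical variety}

Call $f\in\Sigma$ \emph{generic} if $\|f\|=1$ and $f$ lies in the relative interior of a maximal cone $\sigma$. For such $f$, let $e_1,\dots,e_D$ denote an orthonormal basis of $\operatorname{span}\sigma$. For a vector field $X$, put
\[
\dv X=\sum_{l=1}^D\ip{\partial_{e_l}X}{e_l}.
\]
The next lemma is the classical first variation formula for stationary cones, applied to a balanced fan.

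\begin{lemma}\label{stokes}
There is a probability measure on the generic points of $\Sigma$ with the following property. Let $X:\Sigma\setminus\{0\}\to\R^{\Z_n}$ be continuous, positively homogeneous of degree $k$, and smooth on $\sigma\setminus\{0\}$ for each closed maximal cone $\sigma$. Then
\[
\E\,\dv X=(D+k-1)\,\E\ip{f}{X(f)}.
\]
\end{lemma}

\begin{proof}
Put $m'_\sigma=m_\sigma\operatorname{covol}(\Z_\sigma)$. Let $n_{\sigma/\tau}$ be the inward unit normal of $\sigma$ along a facet $\tau$. The component of $v_{\sigma/\tau}$ orthogonal to $\tau$ is $n_{\sigma/\tau}\operatorname{covol}(\Z_\sigma)/\operatorname{covol}(\Z_\tau)$. So (T2) says that
\[
\sum_{\sigma\supset\tau}m'_\sigma n_{\sigma/\tau}=0 .
\]
Take a smooth nonzero $\psi\ge0$ with compact support in $(0,\infty)$. Apply the divergence theorem to $\psi(\|f\|)X(f)$ on each $\sigma$, and sum with weights $m'_\sigma$. The boundary terms cancel, leaving
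\[
\sum_\sigma m'_\sigma\int_\sigma\Bigl(\psi(\|f\|)\dv X+\psi'(\|f\|)\frac{\ip fX}{\|f\|}\Bigr)\,df=0.
\]
Pass to polar coordinates and use $\int\psi'(s)s^{D+k-1}ds=-(D+k-1)\int\psi(s)s^{D+k-2}ds$. The required measure is the normalized sum of the spherical measures on the cones $\sigma$, with weights $m'_\sigma$.
\end{proof}

Every function $p$ on $\Z_n$ is an orthogonal sum $\sum_\chi p_\chi$ over the characters $\chi$ of $\Gamma$, where $p_\chi(uj)=\chi(u)p_\chi(j)$ for $u\in\Gamma$. Put
\[
\nu(f)=\max_\chi\|f_\chi\|.
\]

\begin{lemma}\label{nu}
$\E\nu<0.003$.
\end{lemma}

\begin{proof}
Let $e$ be a real unit vector and $\xi=\ip fe$. The field $X=\xi^{2k-1}e$ has $\dv X\le(2k-1)\xi^{2k-2}$. So Lemma~\ref{stokes} gives $\E\xi^{2k}\le\frac{2k-1}{D}\E\xi^{2k-2}$. Summing the power series gives $\E\cosh(s\xi)\le e^{s^2/(2D)}$.

The group $\Gamma/\{\pm1\}$ permutes the cosine basis of $\cP$ regularly. So each character occurs at most once in $\cP\otimes\C$. Choose a real unit eigenvector for each real character that occurs. For each conjugate pair of nonreal characters that occurs, take $\sqrt2$ times the real and imaginary parts of a unit eigenvector. This gives an orthonormal basis of $\cP$ whose coordinates $\xi_1,\dots,\xi_d$ satisfy $\nu\le\max_i|\xi_i|$.

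By Jensen's inequality, $e^{s\E\nu}\le2d\,e^{s^2/(2D)}$ for all $s>0$. Optimizing $s$, and using $d\le2D$ and \eqref{large}, we get
\[
\E\nu\le\sqrt{2\log(4D)/D}<0.003.\qedhere
\]
\end{proof}

\subsection{The levels of a generic point}

Fix a generic $f$, with levels $L_1,\dots,L_r$, and put
\[
w(j)=\frac1D\sum_{l=1}^De_l(j)^2 .
\]
The function $w$ has mean $1$ and is constant on each level. List $\Z_n$ as $j_1,\dots,j_n$ so that $f(j_1)\le\dots\le f(j_n)$. Define step functions on $(0,1]$ by
\[
q(s)=f(j_{\lceil ns\rceil}),\qquad \tilde w(s)=w(j_{\lceil ns\rceil}).
\]

We also need the normalized Ramanujan sum
\[
\rho(s)=\avg_{u\in\Gamma}\omega^{us}=\frac{\mu(\operatorname{ord}s)}{\varphi(\operatorname{ord}s)}\qquad(s\in\Z_n).
\]
Here $\mu$ is the M\"obius function and $\operatorname{ord}s$ is the additive order of $s$. If $s\ne0$ and $\rho(s)>0$, then $\operatorname{ord}s$ has at least two odd prime factors. Hence
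\begin{equation}\label{eighth}
\rho(s)\le1/8\qquad(s\ne0).
\end{equation}

Let $R$ be the reflection $Rx(j)=x(-j)$. If a matrix $Y$ commutes with $R$, its trace on the even functions is $\tr_+Y=\frac12(\tr Y+\tr YR)$.

\begin{lemma}\label{profile}
Put $G(s)=\frac74s^2+\frac14s$. Then:
\begin{enumerate}
\item[(a)] $w(j)\le4$ for all $j$;
\item[(b)] $r\ge0.21382\,n$;
\item[(c)] for $0\le s\le1$, both $\int_0^s\tilde w$ and $\int_{1-s}^1\tilde w$ are at most $G(s)+0.002$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $K_i(j)=d\,(\rho(i-j)+\rho(i+j))$ lies in $\cP$, and $a(i)=\ip a{K_i}$ for all $a\in\cP$. Let $L$ be a level and $j\in L$. Since $e_l$ is constant on $L$, we have $e_l(j)=\ip{e_l}{\avg_{i\in L}K_i}$. Bessel's inequality and $d\le2D$ give
\begin{equation}\label{bessel}
w(j)\le\frac1D\Bigl\|\avg_{i\in L}K_i\Bigr\|^2\le\frac2{|L|^2}\sum_{i,i'\in L}\bigl(\rho(i-i')+\rho(i+i')\bigr).
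\end{equation}
This proves (a).

The order of $s+s'$ divides the least common multiple of the orders of $s$ and $s'$. It follows that $|\rho(s)\rho(s')|\le|\rho(s+s')|$. Put $\epsilon_i=|\rho(2i)|^{1/2}$. Then at least one of $\rho(i-i')$ and $\rho(i+i')$ is at most $\epsilon_i$. By \eqref{eighth}, the summand in \eqref{bessel} is at most $\frac18+\epsilon_i$ if $i'\ne\pm i$. It is at most $1+\epsilon_i$ if $i'=\pm i$. Therefore
\begin{equation}\label{mass}
\sum_{j\in L}w(j)\le\frac72+\frac{|L|}4+2\sum_{i\in L}\epsilon_i .
\end{equation}
Grouping the elements of $\Z_n$ by their order gives
\[
\sum_{i\in\Z_n}\epsilon_i=\prod_{p\mid n}(1+\sqrt{p-1})<0.0008\,n.
\]
Summing \eqref{mass} over all levels gives $1\le\frac{7r}{2n}+\frac14+0.0016$, which proves (b).

For (c) we use the trace argument of Donoho and Stark \cite{DS}. Let $c\ge0$ be maximal with $|L_{\le c}|\le sn$. Put $A=L_{\le c}$ and $A'=L'_{\le c}$, and consider the orthogonal projections $P=\diag(1_A)$ and $Q=F^{-1}\diag(1_{A'})F$. Both commute with $R$. Both fix the independent even functions $x_1,\dots,x_c$ of Lemma~\ref{levels}. As $PQP$ is positive semidefinite,
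\[
c\le\tr_+(PQP)=\frac{|A||A'|}{2n}+\frac1{2\sqrt n}\sum_{j\in A}F1_{A'}(2j)\le\frac{s^2n+\sqrt n}2 .
\]
The last step uses Cauchy--Schwarz and Parseval. Now apply \eqref{mass} to the first $c$ levels, and proportionally to the part of level $c+1$ covered by $[0,s]$. This gives
\[
\int_0^s\tilde w\le\frac{7(c+1)}{2n}+\frac s4+0.0016\le G(s)+\frac7{4\sqrt n}+\frac7{2n}+0.0016\le G(s)+0.002 .
\]
The bound at the other end follows in the same way, using the $y_i$.
\end{proof}

\subsection{The lower bound}

For nonzero $f\in\cP$, with $q$ its increasing rearrangement as above, put
\[
I(s)=\int_s^1q=-\int_0^sq,\qquad h(s)=\min(s,1-s).
\]
The function $I$ is concave, vanishes at $0$ and $1$, and is positive in between. Moreover $\Lambda(f)=2I(1/2)$.

\begin{proposition}\label{lower}
$\E\Lambda\ge0.78$.
\end{proposition}

\begin{proof}
Put $\theta=h/I$ on $(0,1)$, and $\theta(0)=\theta(1)=0$. By concavity of $I$, the function $\theta$ is nondecreasing on $[0,\frac12]$ and nonincreasing on $[\frac12,1]$. Its maximum is $\theta^*=1/(2I(1/2))$, and its total variation is $2\theta^*$.

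Write $\theta_k,h_k,I_k$ for the values at $k/n$. Put $T_k=\{j_{k+1},\dots,j_n\}$ and $\Delta_k=f(j_{k+1})-f(j_k)$, so that $I_k=\ip f{1_{T_k}}$. Define
\[
X(f)=\sum_{k=1}^{n-1}\theta_k\Delta_k1_{T_k}.
\]
This does not depend on how ties are ordered, because $T_k$ is determined by $f$ whenever $\Delta_k\ne0$. On each closed cone one ordering can be used throughout, and $X$ is a rational function there whose denominators are positive away from $0$. So $X$ satisfies the hypotheses of Lemma~\ref{stokes} with degree $0$. Also $\ip fX=\sum_kh_k\Delta_k=\Lambda(f)$. Thus $\E\dv X=(D-1)\E\Lambda$, and it suffices to prove that $\dv X\ge0.78\,D$ at every generic $f$.

\medskip\noindent\emph{Step 1: computing the divergence.}
Put $S_{k,l}=\ip{e_l}{1_{T_k}}$. The $e_l$ have mean zero, so Bessel's inequality gives
\begin{equation}\label{S}
\sum_lS_{k,l}^2\le\frac kn\Bigl(1-\frac kn\Bigr)\le\min\Bigl(h_k,\frac14\Bigr).
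\end{equation}
Differentiating $\Delta_k$ and $\theta_k=h_k/I_k$ gives
\begin{equation}\label{div}
\dv X=\sum_{k,l}\theta_k\bigl(e_l(j_{k+1})-e_l(j_k)\bigr)S_{k,l}-\sum_{k,l}\frac{h_k\Delta_k}{I_k^2}S_{k,l}^2 ,
\end{equation}
where $1\le k\le n-1$.

We have $S_{k-1,l}=S_{k,l}+e_l(j_k)/n$. Summation by parts therefore turns the first sum in \eqref{div} into
\[
\frac Dn\sum_{k=1}^n\theta_{k-1}w(j_k)-\sum_{k=1}^n(\theta_k-\theta_{k-1})\sum_le_l(j_k)S_{k,l}.
\]
By Lemma~\ref{profile}(a) and \eqref{S}, each inner sum over $l$ has modulus at most $\sqrt D$. The first term differs from $D\int_0^1\theta\tilde w$ by at most $8D\theta^*/n$, since $w\le4$ and $\theta$ has variation $2\theta^*$. So the first sum in \eqref{div} is at least
\[
D\int_0^1\theta\tilde w-\frac{8D\theta^*}n-2\theta^*\sqrt D .
\]

By \eqref{S}, the second sum in \eqref{div} is at most $\sum_k\theta_k^2\Delta_k$. For $y\in[f(j_k),f(j_{k+1})]$, the two formulas for $I$ give $I_k\ge(1-k/n)y$ and $I_k\ge-(k/n)y$. Hence $\theta_k\le1/|y|$, and
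\[
\sum_k\theta_k^2\Delta_k\le\int_\R\min(\theta^*,1/|y|)^2\,dy=4\theta^* .
\]
By \eqref{large}, $8/n+2/\sqrt D+4/D<0.001$. Thus
\begin{equation}\label{step1}
\frac{\dv X}D\ge\int_0^1\theta\tilde w-0.001\,\theta^* .
\end{equation}

\medskip\noindent\emph{Step 2: replacing $\tilde w$ by an explicit function.}
Put $w_0=G'(h)=\frac72h+\frac14$, so that $\int_0^1w_0=\frac98$. For $0<y<\theta^*$, the set $\{\theta>y\}$ is an interval $(s_1,1-s_2)$ containing $\frac12$. By Lemma~\ref{profile}(c),
\[
\int_{\{\theta>y\}}\tilde w\ge1-G(s_1)-G(s_2)-0.004=\int_{\{\theta>y\}}w_0-0.129 .
\]
Integrate over $y$ and use \eqref{step1}. With $Z=\int_0^1\theta w_0$, we get
\begin{equation}\label{step2}
\frac{\dv X}D\ge Z-0.13\,\theta^* .
\end{equation}

\medskip\noindent\emph{Step 3: two bounds for $Z$.}
Concavity gives $I(s)+I(1-s)\le2I(1/2)$, and so $1/I(s)+1/I(1-s)\ge4\theta^*$. Hence
\[
Z\ge4\theta^*\int_0^{1/2}\Bigl(\frac72s^2+\frac s4\Bigr)ds=\frac{17}{24}\,\theta^* .
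\]
Next, $\int_0^1I=\int_0^1(s-\frac12)q(s)\,ds\le1/\sqrt{12}$, because $\int_0^1q^2=\|f\|^2=1$. An elementary integration gives
\[
\int_0^1\sqrt{hw_0}=2\int_0^{1/2}\sqrt{\tfrac72s^2+\tfrac14s}\;ds
=\frac{15}{28}-\frac{\sqrt{7/2}}{784}\log\bigl(15+4\sqrt{14}\bigr)=0.5276\ldots
\]
By Cauchy--Schwarz,
\[
Z\ge\Bigl(\int_0^1\sqrt{hw_0}\Bigr)^2\Big/\int_0^1I\ \ge\ \sqrt{12}\cdot0.527^2>0.96 .
\]
Substituting both bounds into \eqref{step2} gives
\[
\frac{\dv X}D\ge\Bigl(1-0.13\cdot\frac{24}{17}\Bigr)Z>0.816\cdot0.96>0.78.\qedhere
\]
\end{proof}

\subsection{The upper bound}

Since a generic $f$ has many levels, two involutions built from its median split agree on a large subspace. This bounds their commutator from above. Averaging over Galois conjugates bounds the commutator from below in terms of $\Lambda(f)$.

\begin{proposition}\label{upper}
$\E\Lambda\le0.776$.
\end{proposition}

\begin{proof}
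Fix a generic $f$, and use the notation of Lemma~\ref{levels}.

\medskip\noindent\emph{Step 1: two involutions.}
List the sets $\{j,-j\}$ in an order compatible with $L_1,\dots,L_r$. Let $A$ be the first initial union with at least $(n-1)/2$ elements. Define $A'$ in the same way from $L'_1,\dots,L'_r$. Each of $A$ and $A'$ has $(n\pm1)/2$ elements. Put
\[
a=1-2\cdot1_A,\qquad b=1-2\cdot1_{A'},\qquad \ba=\diag(a),\qquad \bb=F^{-1}\diag(b)F .
\]
The matrices $\ba$ and $\bb$ are real symmetric involutions commuting with $R$. We have $\bb_{ij}=\beta(i-j)$, where $\beta(s)=\frac1n\sum_kb(k)\omega^{ks}$ is real and even. Moreover
\begin{equation}\label{beta}
|\beta(0)|=\frac1n,\qquad\sum_s\beta(s)^2=1,\qquad\sum_j\beta(i-j)\beta(i+j)=\delta_{i,0}.
\end{equation}
The last two identities hold because $\bb$ is an involution and $n$ is odd.

Let $c\ge0$ be maximal with $|L_{\le c}|\le(n-1)/2$. Then $L_{\le c}\subseteq A\subseteq L_{\le c+1}$ and $L'_{\le c}\subseteq A'\subseteq L'_{\le c+1}$. So $\ba$ and $\bb$ both act as $-1$ on $x_1,\dots,x_c$, and both act as $+1$ on $y_{c+2},\dots,y_r$. These are $r-1$ independent even functions. By Lemma~\ref{profile}(b), the rank of $\ba-\bb$ on the even functions is at most
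\begin{equation}\label{rank}
N-r+1<0.2862\,n .
\end{equation}

For $u\in\Gamma$, put $\beta_u(s)=\beta(us)$, and let $\bb_u$ have entries $\beta_u(i-j)$. This is again a real symmetric involution, and $\beta_u$ satisfies \eqref{beta}. The field automorphism $\omega\mapsto\omega^u$ sends $\ba-\bb$ to $\ba-\bb_u$, and the space of even functions has a rational basis. So the rank bound \eqref{rank} holds for every $\ba-\bb_u$.

\medskip\noindent\emph{Step 2: an upper bound for the commutator.}
For real even functions $p$ and $p'$, define
\[
\cB(p,p')=\frac1n\avg_{u\in\Gamma}\tr_+\bigl([\diag p,\bb_u]^{T}\,[\diag p',\bb_u]\bigr).
\]
This is a positive semidefinite symmetric bilinear form.

Fix $u$, put $M=(\ba-\bb_u)^2$, and write $\tr_+M=\tau n$. Then
\[
\tr_+M=2N-2\tr_+(\ba\bb_u)=n+1-\sum_ja(j)\bigl(\beta_u(0)+\beta_u(2j)\bigr).
\]
By \eqref{beta} and Cauchy--Schwarz, $|\tau-1|\le(2+\sqrt n)/n<0.0002$. By \eqref{rank} and Cauchy--Schwarz applied to the nonzero eigenvalues of $M$ on the even functions, $\tr_+M^2\ge\tau^2n/0.2862$.

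Now $[\ba,\bb_u]=(\ba-\bb_u)(\ba+\bb_u)$ and $(\ba+\bb_u)^2=4-M$. Therefore
\[
\frac1n\tr_+\bigl([\ba,\bb_u]^T[\ba,\bb_u]\bigr)=\frac1n\tr_+(4M-M^2)\le4\tau-\frac{\tau^2}{0.2862}<0.507 .
\]
Averaging over $u$ gives
\begin{equation}\label{Baa}
\cB(a,a)<0.507 .
\end{equation}

\medskip\noindent\emph{Step 3: evaluating $\cB(\,\cdot\,,f)$.}
Put $\kappa=\sum_s\beta(s)^2(1-\rho(s))$. By \eqref{eighth} and \eqref{beta},
\[
\kappa\ge\tfrac78(1-n^{-2})>0.874 .
\]
We claim that every real even function $p$ satisfies
\begin{equation}\label{Bpf}
\bigl|\cB(p,f)-\kappa\ip pf\bigr|\le2\nu(f)\|p\| .
\end{equation}
Writing out the trace gives
\[
\cB(p,f)=\frac1{2n}\avg_u\sum_{i,j}\bigl(p(i)-p(j)\bigr)\bigl(f(i)-f(j)\bigr)
\Bigl(\beta_u(i-j)^2+\beta_u(i-j)\beta_u(i+j)\Bigr).
\]
Since $f\in\cP$, we have $\avg_uf(j+us)=\rho(s)f(j)$. So the terms containing $\beta_u(i-j)^2$ contribute
\[
\sum_s\beta(s)^2\Bigl(\ip pf-\avg_u\ip p{f(\cdot+us)}\Bigr)=\kappa\ip pf .
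\]
By the last identity in \eqref{beta}, the remaining terms contribute
\begin{equation}\label{err}
\frac{p(0)f(0)}n-\frac1n\sum_{i,j}\Phi(i,j)\beta(i-j)\beta(i+j),
\end{equation}
where
\[
\Phi(i,j)=\avg_up(ui)f(uj)=\sum_\chi p_\chi(i)f_{\bar\chi}(j).
\]

Only the trivial character contributes to $f(0)$, so $|f(0)|\le\sqrt n\,\nu(f)$. Also $|p(0)|\le\sqrt n\,\|p\|$. Thus the first term of \eqref{err} has modulus at most $\nu(f)\|p\|$. For the second term, orthogonality gives
\[
\frac1{n^2}\sum_{i,j}\Phi(i,j)^2=\sum_\chi\|p_\chi\|^2\|f_{\bar\chi}\|^2\le\nu(f)^2\|p\|^2 .
\]
Since $n$ is odd, $(i,j)\mapsto(i-j,i+j)$ is a bijection, and so $\sum_{i,j}\beta(i-j)^2\beta(i+j)^2=1$. By Cauchy--Schwarz, the second term also has modulus at most $\nu(f)\|p\|$. This proves \eqref{Bpf}.

\medskip\noindent\emph{Step 4: conclusion.}
Put $\gamma=\ip af$, so that $|\gamma|\le1$. Expand $\cB(a-\gamma f,a-\gamma f)\ge0$, and apply \eqref{Bpf} with $p=a$ and with $p=f$. Together with \eqref{Baa}, this gives
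\[
0.507>2\gamma\,\cB(a,f)-\gamma^2\cB(f,f)\ge0.874\,\gamma^2-6\nu(f).
\]
The set $A$ carries the $|A|$ smallest values of $f$, so $\gamma=2I(|A|/n)$. Since $|A|/n=\frac12\pm\frac1{2n}$ and $|q|\le\sqrt n$, we have $|\gamma-\Lambda(f)|\le n^{-1/2}<0.0002$. Hence every generic $f$ satisfies
\[
\Lambda(f)\le0.0002+\sqrt{\frac{0.507+6\nu(f)}{0.874}} .
\]
By Jensen's inequality and Lemma~\ref{nu},
\[
\E\Lambda\le0.0002+\sqrt{0.525/0.874}<0.776.\qedhere
\]
\end{proof}

Propositions~\ref{lower} and~\ref{upper} contradict each other. Together with Section~\ref{few}, this shows that \eqref{assume} is impossible for every odd $n\ge5$. This proves Theorem~\ref{dim}, and hence Theorem~\ref{main}.\hfill$\square$

\end{document}
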